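\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Strong covering from covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Jensen's covering lemma \cite{DJ} says that if $0^\sharp$ does not exist, then
every uncountable set of ordinals is contained in a constructible set of the
same cardinality. One often wants the covering set to be closed under some
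given functions as well. Carlson obtained such a refinement for $L$ by
reworking Jensen's proof. Shelah asked instead when the refinement can be
deduced from ordinary covering, for an arbitrary inner model; see
\cite[XIII]{PF}, \cite[VII]{CA}, \cite[2.6]{410} and \cite{580}.

\begin{definition}
Let $W$ be an inner model of ZFC and let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item \emph{$\kappa$-covering} holds iff every set of fewer than $\kappa$
ordinals is contained in a set of size less than $\kappa$ lying in $W$.
\item \emph{Strong $\kappa$-covering} holds iff whenever $\mathcal M$ is a
structure in a countable language whose universe is an ordinal $\lambda$, and
$z\subseteq\lambda$ has size less than $\kappa$, there is $Y\in W$ with
$z\subseteq Y\prec\mathcal M$ and $|Y|<\kappa$.
\item Given $\kappa$, an ordinal $\theta>\kappa^+$ is \emph{exceptional} iff
$\theta$ is a regular cardinal of $W$ and $\cf(\theta)\le\kappa$ in $V$.
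\end{enumerate}
\end{definition}

The strongest general results known to us are in \cite{580}, where $\kappa$ is
regular. Theorem 2.3 of that paper derives strong $\kappa$-covering from
$\kappa$-covering, $\kappa^+$-covering and $\kappa^+_W=\kappa^+$. Its main
result, Theorem 7.1, does without $\kappa^+$-covering. It treats structures on
a $W$-cardinal $\lambda$, under the hypothesis ${\rm(H)}_\kappa$ recalled below
and four further assumptions.
\begin{enumerate}
\item[(i)] Some family in $W$, of $W$-cardinality $\lambda$, is cofinal in
$[\lambda]^{<\kappa}$.
\item[(ii)] In $W$, $\max\operatorname{pcf}(\fa)\le\lambda$ for every set $\fa$
of fewer than $\kappa$ regular cardinals in $[\kappa^+,\lambda)$.
\item[(iii)] There is no exceptional cardinal below $\lambda$.
\item[(iv)] Either $W$ has square sequences on the points of cofinality less
than $\kappa^+$ in every regular cardinal in $(\kappa^+,\lambda]$, or $W$
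computes $\kappa^+$ and $\kappa^{++}$ correctly and every $W$-regular cardinal
in $[\kappa^{++},\lambda)$ has cofinality at least $\kappa^{++}$.
\end{enumerate}

A related line of work asks when $\kappa^+$-covering comes for free. Magidor
\cite[Theorem 2.33]{AM} showed that $\aleph_1$-covering implies covering for
all uncountable sets if $W$ satisfies GCH and has the same cofinalities as $V$.
Thei weakened GCH to Shelah's Strong Hypothesis SSH (see \cite{BCGHP}).
Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} showed from large
cardinals that $\aleph_1$-covering and agreement of cofinalities do not by
themselves give $\aleph_2$-covering. Moreover exceptional cardinals are
compatible with covering: also from large cardinals, Gitik \cite{Gi86} changed
the cofinality of a regular cardinal to $\omega_1$ without collapsing cardinals
or adding countable sequences.

In this paper we remove (ii) and both alternatives of (iv), and replace (i) by
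plain covering. We also weaken or remove (iii). Our main result, Theorem
\ref{main}, says that $\kappa$-covering and ${\rm(H)}_\kappa$ imply strong
$\kappa$-covering in each of two cases:
\begin{enumerate}
\item[(a)] there are only finitely many exceptional cardinals;
\item[(b)] $\mu$-covering holds for some regular uncountable $\mu<\kappa$.
\end{enumerate}
In case (a) we obtain a necessary and sufficient condition for strong covering
(Theorem \ref{exact}). In case (b) there is no restriction on exceptional
cardinals. For example, if $W$ and $V$ have the same $\aleph_1$, $\aleph_2$ and
$\aleph_3$, then $\aleph_2$-covering implies strong $\aleph_2$-covering. If $W$
satisfies SSH and has the same cardinals as $V$, then $\kappa$-covering implies
strong $\kappa$-covering for every $\kappa$ of uncountable cofinality
(Corollary \ref{cards}). We do not know whether the conclusion can fail when
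neither (a) nor (b) holds; see Question \ref{open}.

The use of filtrations and of a normal filter comes from \cite{580}, as does
the plan of computing characteristic functions in $W$ and recovering a set from
them. Projecting a function onto a small set of ordinals is a standard device
of pcf theory \cite{AM}. Our walks are modelled on Todorcevic's minimal walks
\cite{To}, and Lemma \ref{approx} uses approximation in the sense of Hamkins
\cite{Ha}. Apart from the appendix, we use no pcf theory.

We keep the names that \cite{580} gives to the hypotheses. Here $\D$ is a
normal filter on $\kappa$; such filters are proper, $\kappa$-complete and
contain the clubs.

\medskip
\noindent ${\rm(B)}_{\kappa,\lambda}$: every subset of $\lambda$ of size less
than $\kappa$ is contained in a set of size less than $\kappa$ lying in $W$.

\medskip
\noindent ${\rm(B)}_{\kappa}$: ${\rm(B)}_{\kappa,\lambda}$ for all $\lambda$,
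that is, $\kappa$-covering.

\medskip
\noindent ${\rm(H)}_{\D}$: if $\alpha<\kappa^+$ is the union of an increasing
continuous sequence $\langle x_\delta:\delta<\kappa\rangle$ of sets of size
less than $\kappa$, then $\{\delta:x_\delta\in W\}\in\D$.

\medskip
\noindent ${\rm(H)}_{\kappa}$: ${\rm(H)}_{\D}$ for the club filter. This holds
if $\kappa^+_W=\kappa^+$.

\medskip
Figure \ref{fig} shows how the main steps depend on one another.

\begin{figure}[h]
\[
\begin{array}{ccccccc}
\ref{char}&\longrightarrow&\ref{walk}&\longrightarrow&\ref{first}
 &\longrightarrow&\ref{main}\text{(a)}\\
&&&\nearrow&\downarrow&&\\
&&\ref{otp}&\longrightarrow&\ref{two}&\longrightarrow&\ref{main}\text{(b)}\\
&&&\nearrow&&&\\
&&\ref{approx}&&&&
\end{array}
\]
\caption{Dependencies among the main steps}\label{fig}
\end{figure}

Finally, some notation. Cardinalities, successors and cofinalities are computed
in $V$ unless they carry a subscript $W$. Except in Corollary \ref{cards},
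$\kappa$ is regular and uncountable. A set is \emph{small} iff its size is less
than $\kappa$; for sets in $W$ this has the same meaning in $W$ and in $V$. We
call $A\subseteq\gamma$ \emph{cofinal} in $\gamma$ iff every $\xi<\gamma$ is at
most some member of $A$, so $\cf(0)=0$ and successor ordinals have cofinality
$1$. For $A,B\subseteq\kappa$, $A\subseteq^*B$ means that $A\setminus B$ is
nonstationary. Since $W$ satisfies choice, ${\rm(B)}_\kappa$ applies to small
subsets of $W$ as well as to small sets of ordinals.

\section{Filtrations and traces}

We begin by recording at which stages a filtration passes through $W$.

\begin{definition}
Let $X$ be a set of at most $\kappa$ ordinals.
\begin{enumerate}
\item A \emph{filtration} of $X$ is a $\subseteq$-increasing continuous
sequence $\langle X_\delta:\delta<\kappa\rangle$ of small sets with union $X$.
Repetitions are allowed.
\item The \emph{trace} of $X$ is $T(X)=\{\delta<\kappa:X_\delta\in W\}$.
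\item $X$ is \emph{$\D$-filtered} iff $T(X)\in\D$.
\item $X$ is \emph{internally covered} iff every small subset of $X$ is
contained in a small set $a\in W$ with $a\subseteq X$.
\end{enumerate}
\end{definition}

Any two filtrations of $X$ agree on a club, so $T(X)$ is well defined modulo
nonstationary sets. Thus ${\rm(H)}_\D$ says that all ordinals below $\kappa^+$
are $\D$-filtered. The internally covered sets are exactly the unions of
increasing $\kappa$-sequences of small sets of ordinals from $W$. The property
called \emph{strong $\kappa$-covering for sequences} in \cite{580} says that
each of them has a trace containing a club.

The second clause of the next lemma is \cite[Lemma 3.1]{580}.

\begin{lemma}\label{basic}
Let $X$ be internally covered.
\begin{enumerate}
\item $X\cap\beta$ is internally covered for every ordinal $\beta$, and
$X\cap a\in W$ for every small $a\in W$.
\item If $Z\supseteq X$ is a set of at most $\kappa$ ordinals, then
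$T(Z)\subseteq^*T(X)$.
\end{enumerate}
Moreover, under ${\rm(B)}_{\kappa,\lambda}$, every subset of $\lambda$ of size
at most $\kappa$ is contained in an internally covered subset of $\lambda$, and
every $\alpha\le\lambda$ with $\alpha<\kappa^+$ is internally covered.
\end{lemma}

\begin{proof}
The first assertion in (1) is clear. For the second, take $b\in W$ with
$X\cap a\subseteq b\subseteq X$; then $X\cap a=b\cap a$. For (2),
$\langle X\cap Z_\delta:\delta<\kappa\rangle$ is a filtration of $X$, and by
(1) its $\delta$th term is in $W$ whenever $Z_\delta$ is.

Given $\{\xi_i:i<\kappa\}\subseteq\lambda$, choose recursively small sets
$a_i\in W$ with $\{\xi_i\}\cup\bigcup_{j<i}a_j\subseteq a_i\subseteq\lambda$.
Their union is internally covered. For the last assertion, intersect covering
sets with $\alpha$.
\end{proof}

Strong covering puts a restriction on traces.

\begin{lemma}\label{necessary}
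If strong $\kappa$-covering holds, then every internally covered set has a
stationary trace.
\end{lemma}

\begin{proof}
Let $X\subseteq\lambda$ be internally covered, where $\lambda\ge\kappa$, and
let $C\subseteq\kappa$ be club. In $W$, list the small subsets of $\lambda$ as
$\langle b_\xi:\xi<\chi\rangle$; note that $\chi\ge\kappa$. Choose
$f:\chi\to C$ and $g:\chi\to\chi$ such that
\[
X\cap b_\xi\subseteq X_{f(\xi)}\quad(\xi<\chi),\qquad
X_\varepsilon\subseteq b_{g(\varepsilon)}\quad(\varepsilon<\kappa).
\]
By strong covering there is a small nonempty $Y\subseteq\chi$ in $W$ that is
closed under $f$ and $g$. Put $\delta=\sup f[Y]\in C$ and
$b=\bigcup_{\xi\in Y}b_\xi$, a small set in $W$.

Clearly $X\cap b\subseteq X_\delta$. If $\varepsilon\in f[Y]$ then
$g(\varepsilon)\in Y$, so $X_\varepsilon\subseteq b$. By continuity
$X_\delta\subseteq b$. Hence $X_\delta=X\cap b$, which is in $W$ by Lemma
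\ref{basic}.
\end{proof}

\section{The walking lemma}

For a set of ordinals $X$ and an ordinal $\beta$, let
\[
h_X(\beta)=\sup\{\xi+1:\xi\in X\cap\beta\}.
\]
In \cite{580} the squares, or the hypotheses on $\kappa^{++}$, feed an
induction on $\max\operatorname{pcf}$ which shows that small pieces of such a
function lie in $W$. We show that covering alone is enough for this.

\begin{lemma}\label{char}
Assume ${\rm(B)}_{\kappa,\lambda}$. If $X\subseteq\lambda$ is internally
covered and $a\in W$ is a small subset of $\lambda+1$, then $h_X\res a\in W$.
\end{lemma}

\begin{proof}
Let $S\in W$ be a small set of ordinals with $h_X[a]\subseteq S$. For each pair
$(\beta,s)\in a\times S$ with $s<h_X(\beta)$, choose $\xi\in X$ with
$s\le\xi<\beta$. We have chosen fewer than $\kappa$ points, so they all belong
to some $b\in W$ with $b\subseteq X$.

Let $\beta\in a$. Then $h_b(\beta)\le h_X(\beta)$, and by the choice of $b$ no
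member of $S$ lies in the interval $[h_b(\beta),h_X(\beta))$. Since
$h_X(\beta)\in S$,
\[
h_X(\beta)=\min\bigl(S\setminus h_b(\beta)\bigr).
\]
This defines $h_X\res a$ from $a$, $b$ and $S$, which are all in $W$.
\end{proof}

Next we recover $X$ from $h_X$ by walking down from $\lambda$. The set $Z$
below supplies the indices for the steps of the walks.

\begin{lemma}\label{walk}
Assume ${\rm(B)}_{\kappa,\lambda}$ and let $X\subseteq\lambda$ be internally
covered. For $\beta\in X\cup\{\lambda\}$ put
$\theta_\beta=\cf_W(h_X(\beta))$. Let $Z$ be a set of at most $\kappa$ ordinals
such that $Z\cap\theta_\beta$ is cofinal in $\theta_\beta$ for each such
$\beta$. Then $T(Z)\subseteq^*T(X)$.
\end{lemma}

\begin{proof}
Write $h=h_X$. Fix in $W$ a sequence $\langle c_\gamma:\gamma\le\lambda\rangle$
in which $c_\gamma:\cf_W(\gamma)\to\gamma$ is increasing with cofinal range.
For $\beta\in X\cup\{\lambda\}$ and $i\in Z\cap\theta_\beta$, let
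\[
F(\beta,i)=\min\bigl(X\setminus c_{h(\beta)}(i)\bigr).
\]
As $c_{h(\beta)}(i)<h(\beta)$, this is defined and belongs to $X\cap\beta$.

We claim that every $\xi\in X$ is reached from $\lambda$ by finitely many
applications of $F$. Start with $\beta_0=\lambda$. If $\beta_n>\xi$ then
$\xi<h(\beta_n)$, so there is $i\in Z\cap\theta_{\beta_n}$ with
$c_{h(\beta_n)}(i)\ge\xi$. Let $\beta_{n+1}=F(\beta_n,i)$; then
$\xi\le\beta_{n+1}<\beta_n$. The sequence cannot decrease forever, so it
reaches $\xi$.

Fix a filtration $\langle Z_\delta:\delta<\kappa\rangle$ of $Z$. Let $X_\delta$
be the set of points of $X$ that are reached from $\lambda$ using only indices
$i\in Z_\delta$. These sets are small, since $\kappa$ is uncountable. Each walk
uses finitely many indices, so they form an increasing continuous sequence, and
by the claim their union is $X$. It now suffices to prove that $Z_\delta\in W$
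implies $X_\delta\in W$.

Suppose that $Z_\delta\in W$, and choose a small $a\in W$ with
$X_\delta\subseteq a\subseteq X$. For $\beta\in a\cup\{\lambda\}$ and
$i\in Z_\delta\cap\theta_\beta$ let
\[
F'(\beta,i)=\min\bigl(a\setminus c_{h(\beta)}(i)\bigr),
\]
whenever this exists. By Lemma \ref{char}, $h\res(a\cup\{\lambda\})\in W$, and
so $F'\in W$. If $\beta\in X_\delta\cup\{\lambda\}$ and
$i\in Z_\delta\cap\theta_\beta$, then
$F(\beta,i)\in X_\delta\subseteq a\subseteq X$, and hence
$F'(\beta,i)=F(\beta,i)$. Therefore $X_\delta\cup\{\lambda\}$ is the closure of
$\{\lambda\}$ under the maps $F'(\cdot,i)$ for $i\in Z_\delta$. This closure is
in $W$.
\end{proof}

This already disposes of the squares and of $\kappa^{++}$.

\begin{theorem}\label{easy}
Assume ${\rm(B)}_{\kappa,\lambda}$, and that no cardinal $\theta\le\lambda$ of
$W$ is exceptional. Then for every internally covered $X\subseteq\lambda$ there
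is $\alpha<\kappa^+$ with $T(\alpha)\subseteq^*T(X)$. In particular, under
${\rm(H)}_\D$ every such $X$ is $\D$-filtered.
\end{theorem}

\begin{proof}
In the notation of Lemma \ref{walk} we have $\theta_\beta\le\lambda$ and
$\cf(\theta_\beta)=\cf(h_X(\beta))\le\kappa$. As $\theta_\beta$ is not
exceptional, $\theta_\beta<\kappa^+$. There are at most $\kappa$ values of
$\beta$, so some $\alpha<\kappa^+$ bounds all the $\theta_\beta$. Apply Lemma
\ref{walk} with $Z=\alpha$.
\end{proof}

\section{The order type lemma}

To get past exceptional cardinals we need a second way of comparing a set with
an ordinal below $\kappa^+$. In this section $X$ is a set of at most $\kappa$
ordinals, $\eta$ is its order type and $\pi:X\to\eta$ is the order isomorphism.
We fix a filtration of $X$, and compute $T(\eta)$ from the filtration
$\langle\pi[X_\delta]:\delta<\kappa\rangle$.

\begin{lemma}\label{otp}
Suppose that every small subset of $X$ is contained in a set $y\subseteq X$
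such that $y\in W$ and $\pi[y]\in W$. Then $T(X)=T(\eta)$.
\end{lemma}

\begin{proof}
Given $\delta$, take such a set $y\supseteq X_\delta$. The map $\pi\res y$ is
the unique order isomorphism between two sets of ordinals in $W$, so it belongs
to $W$. Hence $X_\delta\in W$ iff $\pi[X_\delta]\in W$.
\end{proof}

The first consequence is a zero--one law for traces.

\begin{corollary}\label{zeroone}
Assume ${\rm(H)}_\D$. If $T(X)$ is $\D$-positive, then $T(X)\in\D$.
\end{corollary}

\begin{proof}
We have $T(\eta)\in\D$, so $T(X)\cap T(\eta)$ is unbounded in $\kappa$. The
sets $X_\delta$ with $\delta$ in this intersection serve as the sets $y$ of
Lemma \ref{otp}.
\end{proof}

\begin{remark}
Together with Lemma \ref{necessary}, this shows that under ${\rm(H)}_\kappa$
strong $\kappa$-covering always implies strong $\kappa$-covering for sequences.
\end{remark}

The second consequence lets us pass any ordinal of cofinality $\kappa$, even
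one that is regular in $W$.

\begin{corollary}\label{cofkappa}
Assume ${\rm(H)}_\D$. If $\cf(\eta)=\kappa$ and $X\cap\beta$ is $\D$-filtered
for every $\beta\in X$, then $X$ is $\D$-filtered.
\end{corollary}

\begin{proof}
Let $z\subseteq X$ be small. Since $\cf(\eta)=\kappa$, there is $\beta\in X$
with $z\subseteq\beta$. The sets $X_\delta\cap\beta$ form a filtration of
$X\cap\beta$, and their images under $\pi$ form a filtration of the ordinal
$\pi(\beta)<\kappa^+$. Both traces are in $\D$. So we may choose $\delta$ in
both, large enough that $z\subseteq X_\delta$. Then $y=X_\delta\cap\beta$ is as
required in Lemma \ref{otp}, and $T(X)=T(\eta)\in\D$.
\end{proof}

\section{Applying the order type lemma}\label{apply}

We now examine a minimal counterexample. For Theorems \ref{first} and
\ref{two}, assume ${\rm(B)}_{\kappa,\lambda}$ and ${\rm(H)}_\D$, and suppose
that some internally covered subset of $\lambda$ is not $\D$-filtered. Let
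$\tau\le\lambda$ be the least ordinal that has such a subset, and fix one, say
$X\subseteq\tau$, together with a filtration of it.

By minimality and Lemma \ref{basic}, $X\cap\beta$ is $\D$-filtered for every
$\beta<\tau$. Adding one point to a set does not change its trace. So $\tau$ is
a limit ordinal and $X$ is cofinal in $\tau$.

\begin{theorem}\label{first}
$\cf(\tau)<\kappa$, and $\tau$ is a limit of exceptional cardinals.
\end{theorem}

\begin{proof}
We have $\cf(\tau)\le|X|\le\kappa$, and Corollary \ref{cofkappa} excludes
$\cf(\tau)=\kappa$. Thus $\cf(\tau)<\kappa$, and covering gives
$\cf_W(\tau)<\kappa$. If $\tau<\kappa^+$ then $T(\tau)\subseteq^*T(X)$ by Lemma
\ref{basic}, contrary to ${\rm(H)}_\D$. Hence $\tau>\kappa^+$.

Suppose that the exceptional cardinals below $\tau$ are bounded by some $\rho$
with $\kappa^+\le\rho<\tau$. For $\beta\in X\cup\{\tau\}$ let
$\theta_\beta=\cf_W(h_X(\beta))$. Then $\cf(\theta_\beta)\le\kappa$. Also
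$\theta_\beta<\tau$, because $h_X(\beta)\le\tau$ and $\tau$ is singular in $W$.
So $\theta_\beta$ is either less than $\kappa^+$ or an exceptional cardinal
below $\tau$. In both cases $\theta_\beta\le\rho$.

Choose a cofinal subset of size at most $\kappa$ in each $\theta_\beta$. By
Lemma \ref{basic}, the union of these sets is contained in an internally
covered $Z\subseteq\rho$. By the minimality of $\tau$, $Z$ is $\D$-filtered.
Lemma \ref{walk}, with $\tau$ in place of $\lambda$, shows that $X$ is
$\D$-filtered. This is a contradiction.
\end{proof}

Covering at a second, smaller cardinal gives another way to pass $\tau$. It
rests on the following general fact.

\begin{lemma}\label{approx}
Let $\mu$ be regular and uncountable, and assume ${\rm(B)}_\mu$. Let $Y$ be a
set of ordinals such that
\begin{enumerate}
\item $Y$ is the union of fewer than $\mu$ sets from $W$;
\item $Y\cap s\in W$ for every $s\in W$ with $|s|<\mu$.
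\end{enumerate}
Then $Y\in W$.
\end{lemma}

\begin{proof}
By ${\rm(B)}_\mu$, the sets in (1) belong to a family $\mathcal A\in W$ of
fewer than $\mu$ sets of ordinals. For each $a\in\mathcal A$ with
$a\not\subseteq Y$, choose a point of $a\setminus Y$. Cover these points by a
set $s\in W$ with $|s|<\mu$. For $a\in\mathcal A$ we then have $a\subseteq Y$
iff $a\cap s\subseteq Y\cap s$. Hence
\[
Y=\bigcup\{a\in\mathcal A:a\cap s\subseteq Y\cap s\},
\]
and this set is in $W$ by (2).
\end{proof}

\begin{theorem}\label{two}
If $\mu<\kappa$ is regular and uncountable and ${\rm(B)}_\mu$ holds, then one
of the sets $\{\delta<\kappa:\cf(\delta)<\mu\}$ and
$\{\delta<\kappa:\cf(\delta)\ge\mu\}$ belongs to $\D$.
\end{theorem}

\begin{proof}
Suppose not, so that both sets are $\D$-positive. Let $A$ be the set of limit
ordinals $\delta<\kappa$ such that
\begin{enumerate}
\item[($\ast$)] $X_\delta\cap\beta\in W$ for all $\beta<\tau$;
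\item[($\ast\ast$)] for every $\varepsilon<\delta$ there is $a\in W$ with
$X_\varepsilon\subseteq a\subseteq X_\delta$.
\end{enumerate}
It is enough to check ($\ast$) for a cofinal set of $\beta$. Since
$\cf(\tau)<\kappa$ and $\D$ is $\kappa$-complete, ($\ast$) holds on a set in
$\D$. Since $X$ is internally covered, ($\ast\ast$) holds on a club. So
$A\in\D$.

Let $\delta\in A$ be such that exactly one of $\cf(\delta)$ and $\cf(\tau)$ is
less than $\mu$. We check the hypotheses of Lemma \ref{approx} for
$Y=X_\delta$. Let $s\in W$ with $|s|<\mu$.

\begin{description}
\item[Case:] $\cf(\delta)<\mu\le\cf(\tau)$. By ($\ast\ast$) and continuity, $Y$
is the union of $\cf(\delta)$ sets from $W$. The set $s\cap\tau$ is contained
in some $\beta<\tau$, so $Y\cap s=(Y\cap\beta)\cap s\in W$ by ($\ast$).

\item[Case:] $\cf(\tau)<\mu\le\cf(\delta)$. By ($\ast$), $Y$ is the union of
$\cf(\tau)$ sets from $W$. By continuity $Y\cap s\subseteq X_\varepsilon$ for
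some $\varepsilon<\delta$. With $a$ as in ($\ast\ast$), we get
$Y\cap s=a\cap s\in W$.
\end{description}

In both cases $X_\delta\in W$. Whatever the value of $\cf(\tau)$, the ordinals
$\delta$ just considered form a $\D$-positive set. By Corollary \ref{zeroone},
$X$ is $\D$-filtered, a contradiction.
\end{proof}

\section{Conclusion}

The main theorem now follows quickly.

\begin{theorem}\label{main}
Let $W$ be an inner model of ZFC. Let $\kappa$ be regular and uncountable, let
$\lambda\ge\kappa$ be an ordinal, and let $\D$ be a normal filter on $\kappa$.
Suppose that
\begin{enumerate}
\item ${\rm(B)}_{\kappa,\lambda}$ holds.
\item ${\rm(H)}_\D$ holds.
\item At least one of the following holds:
\begin{enumerate}
\item There are only finitely many exceptional cardinals below $\lambda$.
\item For some regular uncountable $\mu<\kappa$, ${\rm(B)}_\mu$ holds, and
neither $\{\delta<\kappa:\cf(\delta)<\mu\}$ nor its complement is in $\D$. (The
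last condition is automatic for the club filter.)
\end{enumerate}
\end{enumerate}
Then every internally covered subset of $\lambda$ is $\D$-filtered. Every club
$\mathcal C\subseteq[\lambda]^{<\kappa}$ contains an increasing continuous
chain $\langle z_\delta:\delta<\kappa\rangle$ with
$\{\delta:z_\delta\in W\}\in\D$. In particular $W\cap[\lambda]^{<\kappa}$ is
stationary, and strong $\kappa$-covering holds for structures with universe
$\lambda$.
\end{theorem}

\begin{proof}
If the first assertion failed, we would be in the situation of Section
\ref{apply}. Theorem \ref{first} would then contradict (a), and Theorem
\ref{two} would contradict (b).

Given $\mathcal C$, build an increasing continuous sequence
$\langle x_i:i<\kappa\rangle$ of small subsets of $\lambda$ with
$x_{2i+1}\in W$ and $x_{2i+2}\in\mathcal C$ for all $i$. Its union $X$ is
internally covered, and $x_i\in\mathcal C$ for every limit $i$. Let $z_\delta$
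be $x_i$ where $i$ is the $\delta$th limit ordinal. This is a filtration of
$X$, so $\{\delta:z_\delta\in W\}\in\D$. For strong covering, let $\mathcal C$
consist of the small elementary substructures of $\mathcal M$ that contain $z$.
\end{proof}

\begin{remark}
Case (a) contains both theorems of \cite{580} quoted in the introduction.
Assumption (i) there implies ${\rm(B)}_{\kappa,\lambda}$, and (iii) implies
(a). Also $\kappa^+$-covering rules out exceptional cardinals.
\end{remark}

In case (a), the freedom to choose $\D$ gives an exact criterion.

\begin{theorem}\label{exact}
Suppose that there are only finitely many exceptional cardinals. Then the
following are equivalent.
\begin{enumerate}
\item Strong $\kappa$-covering holds.
\item $\kappa$-covering holds, and $T(\alpha)$ is stationary for every
$\alpha<\kappa^+$.
\item $W\cap[\lambda]^{<\kappa}$ is stationary for every $\lambda\ge\kappa$.
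\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies $\kappa$-covering. So (1) implies (2)
by Lemmas \ref{basic} and \ref{necessary}.

Assume (2). By Lemma \ref{basic}, the sequence
$\langle T(\alpha):\alpha<\kappa^+\rangle$ is $\subseteq^*$-decreasing. Let
\[
\D=\{A\subseteq\kappa:T(\alpha)\subseteq^*A\text{ for some }\alpha<\kappa^+\}.
\]
This is a filter containing the clubs, and it is proper by (2). Given $\kappa$
members of $\D$, a single $\alpha$ works for all of them, and then also for
their diagonal intersection. So $\D$ is normal. It satisfies ${\rm(H)}_\D$ by
definition, and Theorem \ref{main} gives (3).
\end{proof}

\begin{remark}
The condition on traces in (2) cannot be omitted, as a standard example shows.
Let $W$ satisfy GCH and add a Cohen real. The new countable subsets of
$\omega_2$ form a stationary set \cite{Gi85}. Now shoot a continuous cofinal
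$\omega_1$-chain through this set with countable conditions, which adds no
countable sequences. In the final model $\aleph_1$-covering holds, and there
are no exceptional cardinals because the forcing has size $\aleph_2$. But
$T(\omega_2^W)$ is nonstationary.
\end{remark}

We finish with two corollaries that assume nothing about the preservation of
cofinalities.

\begin{corollary}\label{succ}
Let $\kappa=\mu^+$, where $\mu$ is regular and uncountable. If
$\mu^+_W=\kappa$ and $\kappa^+_W=\kappa^+$, then $\kappa$-covering implies
strong $\kappa$-covering.
\end{corollary}

\begin{proof}
As in \cite[Remark 2.4]{580}, we get ${\rm(B)}_\mu$. Indeed, a set of fewer
than $\mu$ ordinals is covered by a set of $W$-cardinality at most $\mu$. In
$W$ the latter is the union of an increasing $\mu$-sequence of sets of size
less than $\mu$, and one of these covers the given set. Now apply case (b) of
Theorem \ref{main} with the club filter.
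\end{proof}

\begin{corollary}\label{cards}
Suppose that $W$ and $V$ have the same cardinals, and let $\kappa$ be a
cardinal of uncountable cofinality. Then $\kappa$-covering implies strong
$\kappa$-covering in each of the following cases.
\begin{enumerate}
\item $\kappa$ is the successor of an uncountable regular cardinal.
\item $\kappa$ is singular.
\item $W$ satisfies SSH (for instance, $W$ satisfies GCH).
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $\kappa$-covering. Case (1) is Corollary \ref{succ}.

In case (2), for each $\mu<\kappa$ there is $\mu'<\kappa$ such that every set
of at most $\mu$ ordinals is covered by a set in $W$ of size at most $\mu'$.
Otherwise the union of $\cf(\kappa)$ counterexamples would violate
$\kappa$-covering. Starting from any infinite $\mu_0<\kappa$, choose cardinals
$\mu_{n+1}>\mu_n$ below $\kappa$ with $\mu_{n+1}\ge\mu_n'$, and let
$\nu=\sup_n\mu_n<\kappa$.

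We claim that $\nu^+$-covering holds. A set of $\nu$ ordinals is covered by
$\bigcup_ny_n$, where each $y_n\in W$ is a set of fewer than $\nu$ ordinals.
Cover $\{y_n:n<\omega\}$ by a family $\mathcal Y\in W$ of size at most $\mu_1$.
In $W$, take the union of those members of $\mathcal Y$ that are sets of fewer
than $\nu$ ordinals. This is a cover of size at most $\nu$, proving the claim.

So $\nu^+$-covering holds for unboundedly many $\nu<\kappa$. By case (b) of
Theorem \ref{main}, strong $\nu^+$-covering holds for all of them but the
least. Strong $\kappa$-covering follows.

In case (3) we may assume that $\kappa$ is regular. If there were infinitely
many exceptional cardinals, Lemma \ref{pcf} would give an exceptional cardinal
of the form $\tau^+_W$. This is impossible, since $\tau^+_W=\tau^+$ is regular.
So case (a) of Theorem \ref{main} applies.
\end{proof}

\begin{question}\label{open}
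Do $\kappa$-covering and ${\rm(H)}_\kappa$ always imply strong
$\kappa$-covering, for regular uncountable $\kappa$?
\end{question}

We have not settled this. In a counterexample there must be infinitely many
exceptional cardinals, and $\kappa$ must be the least regular uncountable
cardinal at which covering holds.

\section{Appendix on pcf}

Here we prove the lemma used in Corollary \ref{cards}. The argument is of a
standard kind; see \cite{AM} or \cite{CA} for background.

For $\tau$ singular, $\pp(\tau)$ is the supremum of the cofinalities of the
ultraproducts $\prod\fa/U$, where $\fa$ is a cofinal set of $\cf(\tau)$ regular
cardinals below $\tau$ and $U$ is an ultrafilter on $\fa$ containing no bounded
set. SSH says that $\pp(\tau)=\tau^+$ for all singular $\tau$.

\begin{lemma}\label{pcf}
Assume ${\rm(B)}_\kappa$, and suppose that there are infinitely many
exceptional cardinals. Let $\fa$ be the set of the first $\omega$ of them and
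let $\tau=\sup\fa$. Then $\fa\in W$, and there is an exceptional cardinal
$\chi$ with $\tau<\chi\le\pp_W(\tau)$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} there is an internally covered $X\subseteq\tau$ such that
$X\cap\theta$ is cofinal in $\theta$ for every $\theta\in\fa$. Take a small
$b\in W$ with $\fa\subseteq b\subseteq\tau$. A member $\theta$ of $b$ belongs
to $\fa$ iff $\theta>\kappa^+$, $\theta$ is regular in $W$ and
$h_X(\theta)=\theta$. So $\fa\in W$ by Lemma \ref{char}.

In $W$, let $U$ be a nonprincipal ultrafilter on $\fa$, and let $\chi$ be the
cofinality of the linear order $\prod\fa/U$. Then $\chi$ is regular in $W$ and
$\chi\le\pp_W(\tau)$. In $W$, any family of fewer than $\tau$ functions is
strictly bounded on a final segment of $\fa$, so $\chi\ge\tau$. As $\tau$ is
singular in $W$, we get $\chi>\tau$.

Write $X$ as the union of an increasing sequence $\langle a_i:i<\kappa\rangle$
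of small sets from $W$, and let $g_i=h_{a_i}\res\fa$. Each $g_i$ lies in
$W\cap\prod\fa$. Given $g\in\prod\fa$, choose for each $\theta\in\fa$ a point
of $X\cap\theta$ above $g(\theta)$. These countably many points lie in a single
$a_i$, and then $g<g_i$ pointwise. Thus $(\prod\fa/U)^W$ has a cofinal subset
of size at most $\kappa$ in $V$. It follows that $\cf(\chi)\le\kappa$, so
$\chi$ is exceptional.
\end{proof}

\end{document}
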